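\documentclass[a4paper,11pt]{article}
\usepackage[hmargin=2.6cm,vmargin=2.8cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\Vext}{V_{\mathrm{ext}}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{Optimal Local Convergence to the Hartree Dynamics\\ for Extended Fermi Gases at High Density}
\author{Claude}
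\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study pseudo-relativistic fermions at density $\eps^{-3}$, released from a trap of arbitrary size. The expectation of a smooth local observable is of order $\eps^{-3}$. We prove that it differs from its Hartree approximation by at most $C_t(\eps+\eps^{-1}\sqrt n+n)$, where $n$ counts the particles and holes that initially excite the Fermi sea near the observable. Each of the three terms is optimal. This improves a theorem of Fresta, Porta and Schlein, whose error is at best of order $\eps^{-2}$, and it removes the local Weyl-type hypothesis of that theorem. For an arbitrary Slater determinant with bounded density, with no semiclassical structure, we obtain an error of order one. The proof propagates the regularity of observables instead of the regularity of states.
\end{abstract}

\tableofcontents

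\section{Introduction}

This paper concerns the dynamics of a dense Fermi gas that fills a region of arbitrary size. The particles have a relativistic dispersion and interact through a real, even Schwartz potential $V$ on $\R^3$. At density $\varrho\simeq\eps^{-3}$, with $0<\eps\le1$, the Hamiltonian is
\begin{equation}\label{eq:HN}
H_N=\sum_{j=1}^N\sqrt{1-\eps^2\Delta_{x_j}}+\eps^3\sum_{i<j}V(x_i-x_j),
\end{equation}
and the wave function solves $i\eps\partial_t\psi_t=H_N\psi_t$. The number $N$ is independent of $\eps$, and all estimates have to be uniform in it.

The gas is prepared near the Slater determinant associated with the Fermi projection $\omega=\mathbf 1(H\le\mu)$, where $H=\sqrt{1-\eps^2\Delta}+\Vext$. At time zero the trap $\Vext$ is switched off. We compare the one-particle reduced density matrix $\gamma_t$ of $\psi_t$ with the solution of the Hartree equation
\begin{equation}\label{eq:hartree}
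i\eps\partial_t\omega_t=\big[\sqrt{1-\eps^2\Delta}+\Phi_t,\,\omega_t\big],\qquad \Phi_t=\eps^3V*\varrho_t,\qquad \varrho_t(x)=\omega_t(x;x),\qquad\omega_0=\omega .
\end{equation}

Most of the literature treats the mean-field regime $N\simeq\eps^{-3}$, in which the gas has a volume of order one. There the Vlasov equation was derived in \cite{NS,Sp}, and the Hartree(--Fock) equation in \cite{EESY} for short times and in \cite{BPS,PP} for all times. In \cite{BPS} the error for semiclassical observables is of order one. Relativistic dispersion, mixed states and singular interactions are considered in \cite{BPS2}, \cite{BJPSS} and \cite{CLS}, respectively, and a bosonic correction to the mean-field dynamics is constructed in \cite{BNPSS}. Extended gases were studied by Fresta, Porta and Schlein, who proved in \cite{FPS1} that $\gamma_t$ and $\omega_t$ are close in Hilbert--Schmidt norm, relative to their size.

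The closest earlier result is the local theorem of the same authors \cite[Theorem~2.3]{FPS2}. For a function $\cO_z$ localized around $z$ and for $0<\delta\le1$, it states that
\begin{equation}\label{eq:FPS}
|\tr\cO_z(\gamma_t-\omega_t)|\le C\exp(c\exp(c|t|))\,\eps^{-3+\delta}.
\end{equation}
There are three hypotheses. First, $(H,\mu)$ satisfies a local Weyl-type bound in trace norm in a region $\Lambda$; this is left unproved for $\Vext\ne0$. Second, the initial density of excitations is $O(\eps^{-3+\delta})$ in $\Lambda$ and $O(\eps^{-3})$ everywhere. Third, $\Lambda$ contains the ball of radius $\eps^{-\delta}|t|$ around $z$. Even for the exact Slater determinant, \eqref{eq:FPS} gives only $\eps^{-2}$.

We determine the true size of the error. Let $n_z$ be the number of initial particles and holes, counted with a polynomial weight centered at $z$. Theorem~\ref{thm:main} states that, for twice differentiable observables and with none of the three hypotheses,
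\begin{equation}\label{eq:intro}
|\tr\cO_z(\gamma_t-\omega_t)|\le e^{C\la t\ra^7}\big(\eps+\eps^{-1}\sqrt{n_z}+n_z\big),\qquad \la t\ra=(1+t^2)^{1/2}.
\end{equation}
For the Slater determinant itself, the relative error is thus $\eps^4$ instead of $\eps$. Theorem~\ref{thm:opt} shows that none of the three terms can be improved. We also cover phase-space observables, as well as the once differentiable observables of \cite{FPS2}, so that \eqref{eq:FPS} becomes a corollary.

The proof has three parts. The first is a stability theorem for the fluctuations of local one-body observables, which requires of $\omega$ only a bounded density. We transport the observable along the Hartree flow and use the equation satisfied by its second quantization. This idea is due to Golse and Paul \cite{GP}, who adapted the classical method of empirical measures \cite{BH,Do} and obtained the rate $N^{-1/2}$, uniformly in $\hbar$, for factorized data in the mean-field regime. In an extended system the coefficients of this equation are local densities, which are unbounded operators. We control them by splitting the initial vector separately at each point of space. The error in the expectation is then quadratic in the fluctuations, a mechanism familiar from the study of propagation of chaos \cite{PPS}.

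The second part bounds the initial fluctuations by the local number of excitations. Operator monotonicity of the square root allows us to use only the first moment of this number.

The third part is a Hilbert--Schmidt bound on commutators with the Fermi projection. For non-relativistic operators such bounds are known \cite{FM,DL,CL}; see also \cite{CLLS} for low temperatures. As in \cite{FM,DL}, we deduce ours from a bound on spectral windows of width $\eps$. Pointwise bounds of this kind were proved for smooth symbols by Koch, Tataru and Zworski \cite{KTZ}. We give a short proof, based on the multiplier of Morawetz \cite{Mo}, which is uniform in the size of the trap.

Our a priori estimates on the local density use the boundedness of the group velocity, as do those of \cite{FPS1,FPS2}; for related many-body propagation bounds see \cite{BDFGL}. The non-relativistic problem raised in \cite{FPS2} is not solved here.

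Section~\ref{sec:zero} contains the main results. In Section~\ref{sec:bd} we state the stability theorem, and we prove it in Section~\ref{sec:stab}. The upper bounds are deduced in Section~\ref{sec:main} and the lower bounds in Section~\ref{sec:opt}. Appendices~\ref{app:weyl} and~\ref{app:comm} contain the estimates on the Fermi projection.

\section{Effective dynamics of zero-temperature states}\label{sec:zero}

\subsection{Fock space formalism}

We write $\hat p=-i\eps\nabla$ and $T=\sqrt{1+|\hat p|^2}$. Let $\mathcal F$ be the fermionic Fock space over $L^2(\R^3)$, with creation and annihilation operators $a^*(f)$ and $a(f)$. The second quantization $d\Gamma(A)$ acts as $\sum_jA_j$ on each $N$-particle sector. The Hamiltonians \eqref{eq:HN} define an operator $\mathcal H=d\Gamma(T)+\mathcal V$ on $\mathcal F$. We set
\[
\cU(t)=e^{-i\mathcal Ht/\eps},\qquad \psi_t=\cU(t)\psi,\qquad \tr A\gamma_t=\la\psi_t,d\Gamma(A)\psi_t\ra .
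\]
Until the end of Section~\ref{sec:main}, all proofs are carried out for vectors with finitely many non-zero sectors. This restriction is removed there.

\begin{lemma}\label{lem:fock}
(i) If $\|S\|\le1$ and $b$ is bounded, then
\[
|\la\psi,d\Gamma(S^*bS)\psi\ra|\le\|b\|\la\psi,d\Gamma(S^*S)\psi\ra,\qquad
\|d\Gamma(S^*bS)\psi\|\le\|b\|\,\|(d\Gamma(S^*S)+1)\psi\| .
\]
(ii) If $K$ has finite rank and $S$ is bounded, then $\|d\Gamma(KS)\psi\|\le\|K\|_\HS\|d\Gamma(S^*S)^{1/2}\psi\|$. If $S$ has finite rank too, then
\[
\|(d\Gamma(SK)-\tr SK)\psi\|\le\|K\|_\HS\,\|(\tr SS^*-d\Gamma(SS^*))^{1/2}\psi\| .
\]
\end{lemma}
\begin{proof}
The first bound in (i) is clear. For the second, expand the square as a sum over particles $i,j$. A term with $i\ne j$ is at most $\|b\|^2\|S_iS_j\psi\|^2$, and a term with $i=j$ is at most $\|b\|^2\|S_i\psi\|^2$. For (ii), use an orthonormal basis $(e_j)$ to write
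\[
d\Gamma(KS)=\sum_ja^*(Ke_j)a(S^*e_j),\qquad d\Gamma(SK)-\tr SK=-\sum_ja(K^*e_j)a^*(Se_j).
\]
Then apply $\|a(f)\|=\|a^*(f)\|=\|f\|$ and the Cauchy--Schwarz inequality.
\end{proof}

Let $\omega=\sum_{i\le N}|f_i\ra\la f_i|$ be an orthogonal projection and $q=1-\omega$. We denote by $R_\omega$ the particle-hole transformation. This unitary maps the vacuum to $f_1\wedge\dots\wedge f_N$, exchanges $a(f_i)$ with $a^*(f_i)$, and leaves $a(f)$ unchanged for $f\in\operatorname{Ran}q$. Thus
\begin{equation}\label{eq:ph}
R_\omega^*\big(\tr\omega A-d\Gamma(\omega A\omega)\big)R_\omega=d\Gamma\big((\omega A\omega)^{\mathsf T}\big),
\end{equation}
where the transpose refers to an orthonormal basis extending $(f_i)$.

\subsection{Main results}

\begin{assumption}[Trapping Potential]\label{ass:trap}
The function $\Vext\in C^5(\R^3)$ is non-negative, tends to infinity at infinity, and satisfies $|\partial^\alpha\Vext|\le C_0$ for $2\le|\alpha|\le5$.
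\end{assumption}

This contains the class of traps considered in \cite{FPS2}. It puts no restriction on the size of the region $\{\Vext\le\mu\}$.

The regularity of an observable is measured by the commuting derivations
\[
\partial_{x_j}A=[\nabla_j,A],\qquad\partial_{p_j}A=(i\eps)^{-1}[\hat x_j,A],
\]
understood as forms on Schwartz functions. For $\alpha\in\mathbb N^6$, we write $\partial^\alpha$ for their products. Fix an integer $m\ge12$ once and for all. We call $A$ a \emph{local observable of order $k$ at $z$} if
\[
\big\|\la\hat x-z\ra^{12m}\,(\partial^\alpha A)\,\la\hat x-z\ra^{12m}\big\|\le1\qquad\text{for all }|\alpha|\le k .
\]
The basic example is multiplication by $\cO_z=\cO(\cdot-z)$, where $|\partial^\alpha\cO(x)|\le\la x\ra^{-24m}$ for $|\alpha|\le k$. Semiclassical quantizations of smooth symbols that decay rapidly in $x-z$ also qualify, up to a constant factor.

For a normalized $\psi\in\mathcal F$, the local number of particles and holes relative to $\omega$ is
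\begin{equation}\label{eq:nz}
n_z=\tr\,\la\hat x-z\ra^{-2m}\big(q\gamma_0q+\omega(1-\gamma_0)\omega\big).
\end{equation}
It vanishes for the Slater determinant associated with $\omega$.

\begin{theorem}[Local Convergence at the Optimal Rate]\label{thm:main}
Let $\Vext$ satisfy Assumption~\ref{ass:trap}, and let $\omega=\mathbf 1(T+\Vext\le\mu)$. There is a constant $C$, depending only on $V,m,\mu,C_0$, with the following property. For all $\eps\in(0,1]$, all normalized $\psi\in\mathcal F$, all $z\in\R^3$, all $t\in\R$ and every local observable $A$ of order $2$ at $z$,
\begin{equation}\label{eq:main}
|\tr A(\gamma_t-\omega_t)|\le e^{C\la t\ra^7}\big(\eps+\eps^{-1}\sqrt{n_z}+n_z\big).
\end{equation}
For local observables of order $1$, the same bound holds with the first term $\eps$ replaced by $\eps^{-1}$.
\end{theorem}

The next corollary contains \cite[Theorem 2.3]{FPS2}. As in that paper, $R_\omega$ is built from real eigenfunctions.

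\begin{corollary}\label{cor:FPS}
In the setting of Theorem~\ref{thm:main}, let $\psi=R_\omega\xi$ and $0<\delta\le1$. Suppose that $\la\xi,d\Gamma(\la\hat x-z\ra^{-2m})\xi\ra\le C_0\eps^{-3+\delta}$ at one point $z$. Then, for all $t$ and every local observable $A$ of order $1$ at $z$,
\[
|\tr A(\gamma_t-\omega_t)|\le e^{C\la t\ra^7}\eps^{-3+\delta}.
\]
\end{corollary}

The bound \eqref{eq:main} is attained already by multiplication operators and Slater determinants.

\begin{theorem}[Optimality]\label{thm:opt}
Let $\Vext=|x|^2$ and $\mu=2$. There exist real functions $V,\cO_1,\cO_2,\cO_3\in C_c^\infty(\R^3)$, with $V$ even, and constants $c,t_0>0$, such that the following holds for all small $\eps$.
\begin{itemize}
\item[(i)] For the Slater determinant associated with $\omega$, $\ \tr\cO_1(\gamma_t-\omega_t)\ge c\,t^2\eps$ for $0\le t\le t_0$.
\item[(ii)] If $0<n\le\eps^{-2}$, some Slater determinant has $n_0\le n$ and $|\tr\cO_2(\gamma_0-\omega)|\ge c\,\eps^{-1}\sqrt n$.
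\item[(iii)] If $1\le n\le c\eps^{-3}$, some Slater determinant has $n_0\le n$ and $|\tr\cO_3(\gamma_0-\omega)|\ge c\,n$.
\end{itemize}
\end{theorem}

\begin{remark}
Under the condition $n_z\le\eps^{-3+\delta}$, the optimal error is therefore $\eps^{-3+\delta}$ for $0<\delta\le1$, $\eps^{(\delta-5)/2}$ for $1\le\delta\le7$, and $\eps$ for $\delta\ge7$. We do not claim optimality of the time dependence, or of the term $\eps^{-1}$ for observables of order $1$.
\end{remark}

Local convergence does not in fact require any semiclassical structure of the initial state. The following condition is enough.

\begin{assumption}[Bounded Density]\label{ass:bd}
The operator $\omega\ge0$ is trace class, and $\tr\mathbf 1_{B_1(w)}\omega\le C_0\eps^{-3}$ for all $w\in\R^3$.
\end{assumption}

\begin{theorem}[Arbitrary Slater Determinants]\label{thm:slater}
Let $\omega$ be an orthogonal projection satisfying Assumption~\ref{ass:bd}. For all $\eps,\psi,z,t$ as in Theorem~\ref{thm:main} and every local observable $A$ of order $2$ at $z$,
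\[
|\tr A(\gamma_t-\omega_t)|\le e^{C\la t\ra^7}\big(1+\eps^{-3/2}\sqrt{n_z}+n_z\big),
\]
where $C$ depends only on $V,m,C_0$.
\end{theorem}

\section{Effective dynamics of states with bounded density}\label{sec:bd}

\subsection{Local norms}

To treat times $|t|\le L$, with $L\ge1$, we use weights on the scale $L$:
\[
\Theta_w(x)=\la(x-w)/L\ra^{-1},\qquad
\|A\|_{k,a;w}=\max_{|\alpha|\le k}\|\Theta_w^{-a}(\partial^\alpha A)\Theta_w^{-a}\| .
\]
We omit $w$ when it is clear from the context. These norms increase with $k$ and $a$, decrease with $L$, and are invariant under $A\mapsto A^*$. For two centers $w,w'$ we always write $d=\la(w-w')/L\ra$. We will use the elementary bounds
\begin{equation}\label{eq:weights}
|\partial^\beta\Theta_w^a|\le CL^{-|\beta|}\Theta_w^a,\qquad
\Theta_{w'}\le2d\,\Theta_w,\qquad \Theta_w\Theta_{w'}\le2d^{-1},\qquad\int d^{-4}dw'\le CL^3 .
\end{equation}
Constants may depend on $V,m,\mu,C_0$ and on the indices of the norms. They never depend on $\eps$, $L$, $w$, $\psi$ or the number of particles.

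\subsection{Stability of local fluctuations}

For a bounded one-body operator $A$, define
\[
M(A)=\eps^3d\Gamma(A),\qquad\fm_t(A)=\eps^3\tr A\omega_t,\qquad X_t(A)=M(A)-\fm_t(A).
\]
For normalized $\psi$ we have $\la\psi_t,X_t(A)\psi_t\ra=\eps^3\tr A(\gamma_t-\omega_t)$. For any $\psi$, we measure the initial fluctuations and the initial bias near $w$ by
\[
[\psi]_w=\eps^2\|\psi\|+\sup_{\|A\|_{1,2m;w}\le1}\|X_0(A)\psi\|,\qquad
\{\psi\}_w=\sup_{\|A\|_{1,2m;w}\le1}|\la\psi,X_0(A)\psi\ra| .
\]
By \eqref{eq:weights},
\begin{equation}\label{eq:shift}
[\psi]_{w'}\le Cd^{4m}[\psi]_w,\qquad\{\psi\}_{w'}\le Cd^{4m}\{\psi\}_w .
\end{equation}

\begin{theorem}[Stability of Local Fluctuations]\label{thm:stab}
Let $\omega$ satisfy Assumption~\ref{ass:bd}. For $|t|\le L$, all $w$, and all $\psi$ with finitely many non-zero sectors, not necessarily normalized,
\begin{align}
\|X_t(A)\psi_t\|&\le e^{CL^7}\|A\|_{1,7m;w}\,[\psi]_w,\label{eq:stab1}\\
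|\la\psi_t,X_t(A)\psi_t\ra|&\le e^{CL^7}\|A\|_{2,12m;w}\,\big([\psi]_w^2+\{\psi\}_w\big).\label{eq:stab2}
\end{align}
\end{theorem}

The input needed for the Fermi projection is the following. It is proved in the appendices.

\begin{proposition}[Local Bounds for the Fermi Projection]\label{prop:fermi}
Let $\Vext$ satisfy Assumption~\ref{ass:trap}. Let $(f_i)$ be an orthonormal eigenbasis of $H=T+\Vext$, with eigenvalues $E_i$. Then
\begin{equation}\label{eq:weyl}
\sup_{x\in\R^3}\ \sum_{i:\,|E_i-E|\le\eps}|f_i(x)|^2\le C\eps^{-2}\qquad\text{for all }E\le\mu .
\end{equation}
In particular, $\omega=\mathbf 1(H\le\mu)$ has bounded density. Moreover, for all $w$,
\begin{equation}\label{eq:comm}
\|[A,\omega]\|_\HS\le CL^6\eps^{-1}\|A\|_{1,6;w}.
\end{equation}
\end{proposition}

\section{Proof of Theorem \ref{thm:stab}}\label{sec:stab}

We consider times in $[0,L]$. Negative times are treated in the same way.

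\subsection{Propagation of local observables}

Let $\tau_y=e^{iy\cdot\hat p}$ be the translation by $\eps y$. We use the representation \cite[Theorem 7.12]{LL}
\begin{equation}\label{eq:levy}
T=1+\mathrm{p.v.}\!\int(1-\tau_y)\,\nu(y)\,dy,\qquad\nu(y)=\frac{K_2(|y|)}{2\pi^2|y|^2}.
\end{equation}
The function $\nu$ is positive and even, is $O(|y|^{-4})$ at the origin, and decays exponentially.

\begin{lemma}\label{lem:comm}
Let $a,b\ge0$ and $\|A\|_*=\|\Theta^{-a}A\Theta^{-b}\|$.
\begin{itemize}
\item[(i)] If $F=T^{-1}$, or $F=\partial_p^\beta T$ with $\beta\ne0$, then $\|[F,A]\|_*\le C\eps\max_j\|\partial_{x_j}A\|_*$.
\item[(ii)] $\|[T,A]\|_*\le C\eps\max_{1\le|\alpha|\le2}\|\partial_x^\alpha A\|_*$.
\item[(iii)] For $f\in C^5(\R^3)$, let $\rho_f(x)=\max_{|\beta|\le5}\sup_{B_1(x)}|\partial^\beta f|$. Then
\[
\|[f,A]\|_*\le C\eps\max_j\big(\|\rho_f\,\partial_{p_j}A\|_*+\|(\partial_{p_j}A)\,\rho_f\|_*\big).
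\]
\end{itemize}
\end{lemma}
\begin{proof}
In (i), $F=\mathrm{p.v.}\int\kappa(y)\tau_y\,dy$, where $|y|\kappa(y)$ is integrable and decays exponentially. Indeed, $\kappa$ is either a Bessel kernel or $-(iy)^\beta\nu$. The claim follows from
\[
[\tau_y,A]=\eps\int_0^1\tau_{(1-\theta)y}(y\cdot\partial_xA)\tau_{\theta y}\,d\theta,\qquad\|\Theta^{\mp a}\tau_y\Theta^{\pm a}\|\le C\la y\ra^{a}.
\]
Expanding $[\tau_y,A]$ to second order in \eqref{eq:levy} gives
\begin{equation}\label{eq:Texp}
[T,A]=-i\eps(\nabla_pT)\cdot\partial_xA+\eps^2\int dy\,\nu(y)\int_0^1d\theta\,(1-\theta)\,\tau_{(1-\theta)y}\big((y\cdot\partial_x)^2A\big)\tau_{\theta y}.
\end{equation}
Since $\|\Theta^{-a}(\nabla_pT)\Theta^a\|\le C$ by (i), this proves (ii).

For (iii), choose $\chi\in C_c^\infty(B_1)$ equal to $1$ near the origin, and put
\[
r_j(x,u)=\chi(u)\int_0^1\partial_jf(x-\theta u)\,d\theta,\qquad s_j(u)=(1-\chi(u))\frac{u_j}{|u|^2}.
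\]
With $u=x-y$, we have $f(x)-f(y)=\sum_ju_j\big(r_j(x,u)+(f(x)-f(y))s_j(u)\big)$. The Fourier transforms in $u$ satisfy $|\hat r_j(x,\xi)|\le C\rho_f(x)\la\xi\ra^{-4}$ and $\hat s_j\in L^1$. The latter holds because $\hat s_j$ is $O(|\xi|^{-2})$ near zero and decays rapidly. Comparing kernels, we obtain
\[
[f,A]=i\eps\sum_j\int d\xi\,\Big(\hat r_j(\hat x,\xi)A_j^\xi+\hat s_j(\xi)[f,A_j^\xi]\Big),\qquad A_j^\xi=e^{i\xi\cdot\hat x}(\partial_{p_j}A)e^{-i\xi\cdot\hat x}.
\]
All multiplication operators commute with the weights, so (iii) follows.
\end{proof}

Since $V$ is bounded, \eqref{eq:hartree} has a unique global trace-class solution. Let $u(t,s)$ be the unitary propagator of $T+\Phi_t$, so that $\omega_t=u(t,0)\,\omega\,u(0,t)$.

\begin{lemma}\label{lem:flow}
For $0\le s\le t\le L$, the operator $A_s=u(s,t)Au(t,s)$ satisfies
\begin{equation}\label{eq:egorov}
\|A_s\|_{k,a}\le Ce^{CL^3(t-s)}\|A\|_{k,a}.
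\end{equation}
Moreover, $|\fm_t(B)|\le CL^3\|B\|_{0,2}$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:comm}(ii) and \eqref{eq:weights},
\begin{equation}\label{eq:Tweight}
\|[T,\Theta^{2a}]\|_{0,a}\le C\eps/L .
\end{equation}
As $\Phi_t$ commutes with $\Theta$, Gronwall's lemma gives $\|\Theta^au(t,s)\Theta^{-a}\|\le C$ for all $s,t\in[0,L]$. By taking adjoints, the same holds with $-a$ in place of $a$. Hence $\fm_t(\Theta^4)\le C\fm_0(\Theta^4)\le CL^3$. This proves the last claim, and it shows that $\|\partial^\beta\Phi_t\|_\infty\le CL^3$ for every $\beta$.

All derivatives $\partial^\beta(T+\Phi_t)$ with $\beta\ne0$ are bounded, also after conjugation by powers of $\Theta$. By Duhamel's formula the same is true for the derivatives of $u(t,s)$, with bounds depending on $\eps$. So $\|A_s\|_{k,a}$ is finite, and the Leibniz rule gives
\[
\partial^\alpha A_s=u(s,t)(\partial^\alpha A)u(t,s)+\sum_{0\ne\beta\le\alpha}\binom\alpha\beta\int_s^tu(s,r)\,\frac i\eps\big[\partial^\beta(T+\Phi_r),\partial^{\alpha-\beta}A_r\big]u(r,s)\,dr .
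\]
By Lemma~\ref{lem:comm}(i) and (iii), each commutator costs one derivative of $A_r$ and gains a factor $\eps$. Therefore
\[
\|A_s\|_{k,a}\le C\|A\|_{k,a}+CL^3\int_s^t\|A_r\|_{k,a}\,dr,
\]
and \eqref{eq:egorov} follows.
\end{proof}

\subsection{Fluctuation dynamics}

As in \cite{FPS2}, we write the interaction as a convolution. Let $g$ be the kernel of $(1-\Delta)^{-10}$, and let $h=(1-\Delta)^{10}V$. Then $h$ is a Schwartz function, $g\in C^{16}$ has rapidly decaying derivatives, and
\[
V(x-y)=\int g_{w'}(x)h_{w'}(y)\,dw',\qquad\Phi_s=\int\fm_s(h_{w'})\,g_{w'}\,dw',
\]
where a subscript denotes translation. With the convention $V(x)=\int\hat V(\xi)e^{i\xi\cdot x}d\xi$, define
\[
B_{w'}(A)=\frac i\eps[g_{w'},A],\qquad
D(A)=i\eps^2\int\hat V(\xi)\big(e^{i\xi\cdot\hat x}Ae^{-i\xi\cdot\hat x}-A\big)d\xi .
\]
For $1\le k\le10$ and $0\le a\le b$, Lemma~\ref{lem:comm}(iii) and \eqref{eq:weights} give
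\begin{equation}\label{eq:B}
\|B_{w'}(A)\|_{k-1,a;w}\le Cd^{-(b-a)}\|A\|_{k,b;w}.
\end{equation}
Taylor expansion in $\xi$ gives
\begin{equation}\label{eq:D}
\|D(A)\|_{j,a}\le C\eps^{2+k}\|A\|_{j+k,a}\qquad(k=1,2).
\end{equation}
For $k=2$ we used that the linear term integrates to zero, because $\hat V$ is even.

\begin{lemma}\label{lem:duhamel}
With $A_s$ as in Lemma~\ref{lem:flow},
\begin{equation}\label{eq:duhamel}
X_t(A)\psi_t=\cU(t)X_0(A_0)\psi+\int_0^t\cU(t-s)\,\mathcal R_s(A_s)\psi_s\,ds,
\end{equation}
where
\[
\mathcal R_s(A)=\int M(B_{w'}(A))\,X_s(h_{w'})\,dw'-M(D(A)).
\]
\end{lemma}
\begin{proof}
The number $\fm_s(A_s)$ does not depend on $s$. On each sector, the derivative of $\cU(s)^*M(A_s)\cU(s)$ is $\cU(s)^*\frac i\eps[\mathcal V-d\Gamma(\Phi_s),M(A_s)]\cU(s)$. Furthermore,
\[
[\mathcal V,d\Gamma(A)]=\eps^3\sum_{i\ne j}[V(x_i-x_j),A_i]
=\eps^3\int\Big(d\Gamma([g_{w'},A])\,d\Gamma(h_{w'})-d\Gamma([g_{w'},A]h_{w'})\Big)dw' .
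\]
The operator $\int[g_{w'},A]h_{w'}dw'$ has the kernel $(V(x-y)-V(0))A(x;y)$, so it produces the term $-M(D(A))$. Subtracting the commutator with $d\Gamma(\Phi_s)$ replaces $M(h_{w'})$ by $X_s(h_{w'})$.
\end{proof}

\subsection{Growth of local fluctuations}

The factor $M(B_{w'})$ in $\mathcal R_s$ is controlled by the local density
\[
Z_w=1+M(\Theta_w^{4m}),
\]
which is a multiplication operator on every sector. By Lemmas~\ref{lem:fock}(i) and~\ref{lem:flow},
\begin{equation}\label{eq:Z}
\|M(B)\phi\|\le\|B\|_{0,2m;w}\|Z_w\phi\|,\qquad\|X_s(B)\phi\|\le CL^3\|B\|_{0,2m;w}\|Z_w\phi\| .
\end{equation}
The next lemma splits the state into two parts. In the first, the density near $w$ stays bounded up to a negligible tail. The second is small.

\begin{lemma}[Local Splitting]\label{lem:split}
There are $K,K'\le CL^3$ such that $\psi^\flat=\mathbf 1(Z_w\le K)\psi$ and $\psi^\sharp=\psi-\psi^\flat$ satisfy, for $0\le s\le L$,
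\begin{equation}\label{eq:split}
\|Z_w\psi^\sharp_s\|\le C[\psi]_w,\qquad
\|Z_w\psi_s^\flat\|\le CL^3\|\psi\|,\qquad
\|Z_w^2\,\mathbf 1(Z_w>K')\psi_s^\flat\|\le C\eps^6\|\psi\| .
\end{equation}
\end{lemma}
\begin{proof}
Write $\varphi=\Theta_w^{4m}$ and $Z=Z_w$. We first show that, for some constant $c\in(0,1]$ and all $\phi$,
\begin{equation}\label{eq:apriori}
\|Z\phi_s\|\le C\|Z\phi\|,\qquad\|e^{c\eps^{-3}Z}\phi_s\|\le\|e^{\eps^{-3}Z}\phi\| .
\end{equation}
Since $\mathcal V$ commutes with $Z$, the derivative of $\cU(s)^*Z\phi_s$ is $\cU(s)^*M(\frac i\eps[T,\varphi])\phi_s$. By \eqref{eq:Tweight} and \eqref{eq:Z}, its norm is at most $CL^{-1}\|Z\phi_s\|$. This gives the first bound.

For the second, let $\lambda=\lambda(s)\in(0,1]$ and $\chi_s=e^{\lambda d\Gamma(\varphi)}\phi_s$. Then
\[
\partial_s\chi_s=\Big(\dot\lambda\,d\Gamma(\varphi)-\frac i\eps\mathcal H-\frac i\eps d\Gamma\big([e^{\lambda\varphi},T]e^{-\lambda\varphi}\big)\Big)\chi_s .
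\]
Lemma~\ref{lem:comm}(ii) gives $\|[e^{\lambda\varphi},T]e^{-\lambda\varphi}\|_{0,2m}\le C\eps\lambda/L$. Hence
\[
\partial_s\|\chi_s\|^2\le2(\dot\lambda+C\lambda/L)\la\chi_s,d\Gamma(\varphi)\chi_s\ra .
\]
The choice $\lambda(s)=e^{-Cs/L}$ proves the second bound in \eqref{eq:apriori}, with $c=e^{-C}$.

Now take $K=2(1+\sup_w\fm_0(\Theta_w^{4m}))$ and $K'=2K/c$. On $\{Z>K\}$ we have $X_0(\varphi)\ge Z/2$. Therefore
\[
\|Z\psi^\sharp\|\le2\|X_0(\varphi)\psi\|\le C[\psi]_w,\qquad\|Z\psi^\flat\|\le K\|\psi\|,
\]
and the first two bounds in \eqref{eq:split} follow from \eqref{eq:apriori}. Finally, $\|e^{c\eps^{-3}Z}\psi_s^\flat\|\le e^{\eps^{-3}K}\|\psi\|$. On $\{Z>K'\}$ we have $Z^2e^{\eps^{-3}(K-cZ)}\le Z^2e^{-c\eps^{-3}Z/2}\le C\eps^6$, which gives the third bound.
\end{proof}

\begin{proof}[Proof of \eqref{eq:stab1}]
Let $F_1(t)$ be the supremum of $\|X_t(A)\psi_t\|$ over all $w$, $A$ and $\psi$ with $\|A\|_{1,7m;w}\le1$ and $[\psi]_w\le1$. By \eqref{eq:Z} and \eqref{eq:split}, $F_1(t)\le CL^6\eps^{-2}$, so $F_1$ is bounded.

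Fix such $w,A,\psi$, and split $\psi$ at $w$. By \eqref{eq:Z} and \eqref{eq:split},
\begin{equation}\label{eq:sharp}
\|X_s(B)\psi^\sharp_s\|\le CL^3\|B\|_{0,2m;w}\qquad\text{for all }B\text{ and }0\le s\le L .
\end{equation}
We apply \eqref{eq:duhamel} to $\psi^\flat$, and write $X_0(A_0)\psi^\flat=X_0(A_0)\psi-X_0(A_0)\psi^\sharp$. With \eqref{eq:egorov} and \eqref{eq:sharp}, we find
\begin{equation}\label{eq:step}
\|X_t(A)\psi_t\|\le CL^3e^{CL^3t}+\int_0^t\|\mathcal R_s(A_s)\psi^\flat_s\|\,ds .
\end{equation}

To estimate the integrand, note that $\|h_{w'}\|_{1,7m;w'}\le C$ and $\|h_{w'}\|_{0,2m;w}\le Cd^{4m}$. The definition of $F_1$, applied to the \emph{whole} vector $\psi$ at the center $w'$, together with \eqref{eq:shift} and \eqref{eq:sharp}, gives
\[
\|X_s(h_{w'})\psi^\flat_s\|\le\|X_s(h_{w'})\psi_s\|+\|X_s(h_{w'})\psi_s^\sharp\|\le Cd^{4m}\big(F_1(s)+L^3\big).
\]
The operators $Z_w$ and $X_s(h_{w'})$ commute. Using \eqref{eq:Z}, \eqref{eq:split} and $\|\psi\|\le\eps^{-2}$, we get
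\begin{align*}
\|Z_wX_s(h_{w'})\psi_s^\flat\|&\le K'\|X_s(h_{w'})\psi_s^\flat\|+\|X_s(h_{w'})Z_w\mathbf 1(Z_w>K')\psi_s^\flat\|\\
&\le Cd^{4m}\big(L^3F_1(s)+L^6\big).
\end{align*}
By \eqref{eq:B} and \eqref{eq:egorov}, $\|B_{w'}(A_s)\|_{0,2m;w}\le Cd^{-5m}e^{CL^3(t-s)}$. By \eqref{eq:D} with $k=1$,
\[
\|M(D(A_s))\psi_s^\flat\|\le C\eps^3e^{CL^3(t-s)}\|Z_w\psi_s^\flat\|\le CL^3e^{CL^3(t-s)} .
\]
We use \eqref{eq:Z} once more and integrate over $w'$, with $\int d^{-m}dw'\le CL^3$. This yields
\[
\|\mathcal R_s(A_s)\psi_s^\flat\|\le Ce^{CL^3(t-s)}\big(L^6F_1(s)+L^9\big).
\]
Inserting this into \eqref{eq:step} and taking the supremum, we obtain
\[
F_1(t)\le CL^{10}e^{CL^3t}+CL^6\int_0^te^{CL^3(t-s)}F_1(s)\,ds .
\]
Gronwall's lemma, applied to $e^{-CL^3t}F_1(t)$, gives $F_1(t)\le e^{CL^7}$ for $t\le L$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:stab2}]
Fix $\psi\ne0$ and set $\beta_w=[\psi]_w^2+\{\psi\}_w$. By \eqref{eq:shift}, $\beta_{w'}\le Cd^{8m}\beta_w$. Let $F_2(t)$ be the supremum of $|\la\psi_t,X_t(A)\psi_t\ra|/\beta_w$ over all $w$ and $A$ with $\|A\|_{2,12m;w}\le1$. It is bounded, by \eqref{eq:stab1}.

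Take the scalar product of \eqref{eq:duhamel} with $\psi_t$. The first term is at most $Ce^{CL^3t}\beta_w$. With $B_{w'}=B_{w'}(A_s)$, the integrand is
\[
\int\Big(\fm_s(B_{w'})\la\psi_s,X_s(h_{w'})\psi_s\ra+\la X_s(B_{w'}^*)\psi_s,X_s(h_{w'})\psi_s\ra\Big)dw'-\la\psi_s,M(D(A_s))\psi_s\ra .
\]
We bound the three contributions, omitting the common factor $Ce^{CL^3(t-s)}$ that comes from \eqref{eq:egorov}.

For the first, \eqref{eq:B} gives $|\fm_s(B_{w'})|\le L^3d^{-10m}$, while $|\la\psi_s,X_s(h_{w'})\psi_s\ra|\le Cd^{8m}F_2(s)\beta_w$. The integral over $w'$ is at most $L^6F_2(s)\beta_w$.

For the second, \eqref{eq:B} gives $\|B_{w'}\|_{1,7m;w}\le d^{-5m}$. We apply \eqref{eq:stab1} to both factors, at the centers $w$ and $w'$ respectively. The result is $e^{CL^7}d^{-m}[\psi]_w^2$, whose integral is at most $e^{CL^7}\beta_w$.

For the third, \eqref{eq:D} with $k=2$ and \eqref{eq:split} give the bound $\eps^4\|\psi\|\|Z_w\psi_s\|\le CL^3[\psi]_w^2$.

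Altogether,
\[
F_2(t)\le e^{CL^7}+CL^6\int_0^te^{CL^3(t-s)}F_2(s)\,ds,
\]
and Gronwall's lemma completes the proof.
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:slater}}\label{sec:main}

Fix $z$ and $t$, and set $L=\la t\ra$ and $\Theta=\Theta_z$. In this section, $\lesssim$ denotes an inequality up to a factor $e^{CL^7}$. In both theorems $\omega$ is a finite-rank projection with bounded density, and
\begin{equation}\label{eq:sigma}
\|[A,\omega]\|_\HS\lesssim\sigma\|A\|_{1,6}.
\end{equation}
For Theorem~\ref{thm:main} we take $\sigma=\eps^{-1}$, by \eqref{eq:comm}. For Theorem~\ref{thm:slater} we take $\sigma=\eps^{-3/2}$, since $\|[A,\omega]\|_\HS\le2\|A\|_{0,2}(\tr\Theta^4\omega)^{1/2}$.

The local numbers of particles and of holes are the commuting non-negative operators
\[
\cN^{\rm p}=d\Gamma(q\Theta^{2m}q),\qquad\cN^{\rm h}=\tr\omega\Theta^{2m}-d\Gamma(\omega\Theta^{2m}\omega).
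\]
Put $\cN=\cN^{\rm p}+\cN^{\rm h}$ and $G=\cN+\sigma\cN^{1/2}+\sigma$. For normalized $\psi$, we have $n:=\la\psi,\cN\psi\ra\le L^{2m}n_z$.

\begin{lemma}[Initial Fluctuations]\label{lem:init}
For every $\phi$,
\[
[\phi]_z\lesssim\eps^3\|G\phi\|,\qquad
\{\phi\}_z\lesssim\eps^3\big(\|\cN^{1/2}\phi\|^2+\sigma\|\phi\|\,\|\cN^{1/2}\phi\|\big).
\]
\end{lemma}
\begin{proof}
Let $\|A\|_{1,2m}\le1$, and decompose
\[
\eps^{-3}X_0(A)=d\Gamma(qAq)-\big(\tr\omega A-d\Gamma(\omega A\omega)\big)+d\Gamma(\omega Aq)+d\Gamma(qA\omega).
\]
We have $A=\Theta^mb\,\Theta^m$ with $\|b\|\le1$. Lemma~\ref{lem:fock}(i) applies to the first term with $S=\Theta^mq$. After the conjugation \eqref{eq:ph}, it also applies to the second term, with $S$ the complex conjugate of $\Theta^m\omega$. Each of the two terms therefore has expectation at most $\|\cN^{1/2}\phi\|^2$ in modulus, and its action on $\phi$ has norm at most $\|(\cN+1)\phi\|$.

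For the third term, let $\tilde A=A\Theta^{-m}$ and write
\[
\omega Aq=(\omega\tilde Aq)(q\Theta^mq)+(\omega\tilde A\omega)(\omega\Theta^mq).
\]
Since $m\ge12$, both $\|\tilde A\|_{1,6}$ and $\|\Theta^m\|_{1,6}$ are bounded. Hence \eqref{eq:sigma} gives $\|\omega\tilde Aq\|_\HS+\|\omega\Theta^mq\|_\HS\lesssim\sigma$. Moreover,
\[
(q\Theta^mq)^2\le q\Theta^{2m}q,\qquad(\omega\tilde A\omega)(\omega\tilde A\omega)^*\le\omega\Theta^{2m}\omega .
\]
Both products have trace zero, and the map $P\mapsto\tr P-d\Gamma(P)$ is monotone. The two bounds in Lemma~\ref{lem:fock}(ii) now give
\begin{equation}\label{eq:pair}
\|d\Gamma(\omega Aq)\phi\|\lesssim\sigma\|\cN^{1/2}\phi\| .
\end{equation}

The fourth term is $d\Gamma(P)^*$, with $P=\omega A^*q$. Its expectation is controlled by \eqref{eq:pair} for $A^*$. Also,
\[
\|d\Gamma(P)^*\phi\|^2=\|d\Gamma(P)\phi\|^2+\la\phi,d\Gamma([P,P^*])\phi\ra\le\|d\Gamma(P)\phi\|^2+\|P\|_\HS^2\|\phi\|^2,
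\]
and $\|P\|_\HS\lesssim\sigma$. Since $\eps^2\le\eps^3\sigma$, the lemma follows.
\end{proof}

Let $A$ be a local observable at $z$. By separating real and imaginary parts, we may assume $A=A^*$. Put $Y=\cU(t)^*X_t(A)\cU(t)$. On each sector, $Y$ and $G$ are bounded self-adjoint operators.

\paragraph{Observables of order one.}
By \eqref{eq:stab1} and Lemma~\ref{lem:init}, $\|Y\phi\|\lesssim\eps^3\|G\phi\|$ for all $\phi$. In other words, $Y^2\lesssim\eps^6G^2$. The square root is operator monotone, so
\begin{equation}\label{eq:loewner}
\pm Y\le|Y|\lesssim\eps^3G .
\end{equation}
Taking the expectation in $\psi$, we obtain $|\tr A(\gamma_t-\omega_t)|\lesssim\sigma+\sigma\sqrt n+n$. This is the last claim of Theorem~\ref{thm:main}.

\paragraph{Observables of order two.}
Let $\psi'=\mathbf 1(\cN\le\eps^{-3})\psi$ and $\psi''=\psi-\psi'$. By Lemma~\ref{lem:init} and $\sigma^2\le\eps^{-3}$,
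\[
[\psi']_z^2\lesssim\eps^6\big(\eps^{-3}n+\sigma^2n+\sigma^2\big)\lesssim\eps^3(n+\eps^3\sigma^2),\qquad
\{\psi'\}_z\lesssim\eps^3(n+\sigma\sqrt n).
\]
Moreover, $\|\psi''\|^2\le\eps^3n$, and $G\le3\cN$ on the spectral subspace $\{\cN>\eps^{-3}\}$. Using \eqref{eq:stab2}, \eqref{eq:stab1} and \eqref{eq:loewner}, in this order, we find
\begin{align*}
|\la\psi',Y\psi'\ra|&\lesssim[\psi']_z^2+\{\psi'\}_z,\\
|\la\psi'',Y\psi'\ra|&\lesssim\|\psi''\|\,[\psi']_z\le\eps^3n+[\psi']_z^2,\\
|\la\psi'',Y\psi''\ra|&\lesssim\eps^3n .
\end{align*}
Adding these bounds and dividing by $\eps^3$ gives
\[
|\tr A(\gamma_t-\omega_t)|\lesssim\eps^3\sigma^2+\sigma\sqrt{n_z}+n_z .
\]
With the two values of $\sigma$, this proves both theorems for vectors with finitely many sectors.

For general $\psi$ with $n_z<\infty$, apply the result to the normalized truncations of $\psi$ in the particle number. Their values of $n_z$ converge to that of $\psi$. The case where $A$ is a multiple of $\la\hat x-z\ra^{-24m}$ shows that the sum over sectors defining $\tr A\gamma_t$ converges absolutely for every local observable. We may therefore pass to the limit. \qed

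\begin{proof}[Proof of Corollary~\ref{cor:FPS}]
Take $L=1$. Since the eigenfunctions are real, \eqref{eq:ph} gives
\[
R_\omega^*\cN R_\omega=d\Gamma(q\Theta^{2m}q+\omega\Theta^{2m}\omega).
\]
Let $P=[\Theta^m,\omega]$. Then $\Theta^mq=q\Theta^m-P$ and $\Theta^m\omega=\omega\Theta^m+P$, so that
\[
q\Theta^{2m}q+\omega\Theta^{2m}\omega\le2\Theta^{2m}+4P^*P .
\]
By \eqref{eq:comm}, $d\Gamma(P^*P)\le\|P\|_\HS^2\le C\eps^{-2}$. Hence $n_z\le2\la\xi,d\Gamma(\Theta^{2m})\xi\ra+C\eps^{-2}\le C\eps^{-3+\delta}$. The claim follows from Theorem~\ref{thm:main} and the inequality $\eps^{-1}\sqrt{n_z}\le\eps^{-2}+n_z$.
\end{proof}

\section{Proof of Theorem \ref{thm:opt}}\label{sec:opt}

Let $H=T+|x|^2$ and $L=1$. Let $f_1,\dots,f_N$ be the eigenfunctions of $H$ with $E_i\le2$.

\paragraph{Preliminary estimates.}
We begin with an Agmon estimate. Choose $\delta>0$ such that $\int\nu(y)(\cosh(\delta|y|)-1)\,dy\le1$, and let $\varphi=\delta\min\{(|x|-2)_+,R\}$. By \eqref{eq:levy} and Schur's test, $\operatorname{Re}\,e^{\varphi/\eps}Te^{-\varphi/\eps}\ge T-1\ge0$. The eigenvalue equation then gives
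\[
\int(|x|^2-2)\,e^{2\varphi/\eps}|f_i|^2\,dx\le0 .
\]
Letting $R\to\infty$, we obtain $\|e^{\delta(|x|-2)_+/\eps}f_i\|^2\le2$. Thus the $f_i$ are exponentially small in $1/\eps$ outside $B_3=B_3(0)$, also against polynomial weights.

Integrating \eqref{eq:weyl} over $B_3$ shows that an interval of length $\eps$ contains at most $C\eps^{-2}$ of the eigenvalues $E_1,\dots,E_N$. In particular, $N\le C\eps^{-3}$. On the other hand, $H\le1+|\hat p|^2/2+|x|^2$, so $N\ge c\eps^{-3}$ by the min-max principle.

For $A=\hat x_1$ or $A=\hat p_1$, we have $\|Af_i\|\le C$ and $\|[H,A]f_i\|\le C\eps$. Therefore $\|qAf_i\|\le C\min\{1,\eps/(2-E_i)\}$. Summing over intervals of length $\eps$ gives
\begin{equation}\label{eq:xp}
\|[\hat x_1,\omega]\|_\HS+\|[\hat p_1,\omega]\|_\HS\le C\eps^{-1}.
\end{equation}

\paragraph{Proof of (ii) and (iii).}
For a Slater determinant with density matrix $\gamma_0$, \eqref{eq:nz} gives $n_0\le\|\gamma_0-\omega\|_\HS^2$.

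For (ii), take $\gamma_0=e^{-i\theta\hat p_1}\omega e^{i\theta\hat p_1}$ with $0<\theta\le1$. Then $n_0\le C\theta^2\eps^{-2}$, by \eqref{eq:xp}. If $\cO_2=x_1$ on $B_4$, then $\tr\cO_2(\gamma_0-\omega)=\theta\eps(N+o(1))\ge c\theta\eps^{-2}$. We choose $\theta$ to be a small multiple of $\eps\sqrt n$.

For (iii), remove $\lfloor n\rfloor$ orbitals from $\omega$, and take $\cO_3\ge0$ equal to $1$ on $B_3$.

\paragraph{Proof of (i).}
Choose $V(x)=x_1^2/2$ on $B_6$ and $\cO_1=|x|^2$ on $B_3$. Let $\psi=f_1\wedge\dots\wedge f_N$ and $f(t)=\tr\cO_1(\gamma_t-\omega_t)$. Then $f'(t)=\tr J(\gamma_t-\omega_t)$, with $J=\frac i\eps[T,\cO_1]$. In particular, $f(0)=f'(0)=0$. By Taylor's formula it suffices to prove
\begin{equation}\label{eq:taylor}
f''(0)\ge c\eps,\qquad\sup_{0\le t\le1}|f'''(t)|\le C\eps .
\end{equation}

At $t=0$, the many-body and Hartree equations for $J$ differ only by the exchange term:
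\[
f''(0)=-\eps^3\sum_{i,j\le N}\la f_i\otimes f_j,\mathcal B\,f_j\otimes f_i\ra,\qquad\mathcal B=\frac i\eps[V(x-x'),J\otimes1].
\]
By \eqref{eq:levy},
\[
\mathcal B=\eps^{-2}\int dy\,\nu(y)\big(V(x-x')-V(x+\eps y-x')\big)\big(\cO_1(x+\eps y)-\cO_1(x)\big)\,\tau_y\otimes1,
\]
and the integral converges absolutely. Replacing $V$ by $x_1^2/2$ and $\cO_1$ by $|x|^2$ changes the integrand only if one of the points $x$, $x+\eps y$, $x'$ lies outside $B_3$. Eigenfunctions are evaluated at all three points, so the error in $f''(0)$ is exponentially small. After this replacement,
\[
\mathcal B=\tfrac12(\hat x_1b+b\hat x_1)\otimes1-b\otimes\hat x_1,\qquad b=\frac i\eps\Big[\hat x_1,\frac i\eps[T,|x|^2]\Big].
\]
Let $v=\partial_{p_1}T=\frac i\eps[H,\hat x_1]$. The Jacobi identity gives $b=\frac i\eps[|x|^2,v]=\frac i\eps[H,v]$. Since $H$ commutes with $\omega$, we obtain, up to an exponentially small error,
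\[
f''(0)=-\eps^3\operatorname{Re}\tr(\omega\,b\,q\,\hat x_1)=\eps^3\|qv\omega\|_\HS^2 .
\]
To bound this from below, note that $[\hat x_1,v]=i\eps\,\partial_{p_1}^2T$ and $\partial_{p_1}^2T\ge T^{-3}$. By Jensen's inequality, $\la f_i,T^{-3}f_i\ra\ge\la f_i,Tf_i\ra^{-3}\ge1/8$. Hence
\[
\eps N/8\le|\tr\omega[\hat x_1,v]|\le2\|q\hat x_1\omega\|_\HS\|qv\omega\|_\HS .
\]
With \eqref{eq:xp}, this gives $\|qv\omega\|_\HS\ge c\eps^{-1}$, and the first bound in \eqref{eq:taylor} follows.

For the second bound we use the differential form of Lemma~\ref{lem:duhamel}. For fixed $A$, the derivative of $\cU(t)^*X_t(A)\cU(t)$ is $\cU(t)^*Y_t(A)\cU(t)$, where, with $B_w=B_w(A)$,
\[
Y_t(A)=X_t\big(\tfrac i\eps[T,A]\big)+\int\Big(\fm_t(h_w)X_t(B_w)+\fm_t(B_w)X_t(h_w)+X_t(B_w)X_t(h_w)\Big)dw-M(D(A)).
\]
Write $\la\cdot\ra_t$ for the expectation in $\psi_t$. Since $\cN\psi=0$, Lemma~\ref{lem:init} gives $[\psi]_w\le C\eps^2$ and $\{\psi\}_w=0$ for all $w$. On the $N$-particle sector we also have $\|M(A)\|\le C\|A\|$.

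Suppose that $\|A\|_{4,12m;0}\le1$ and $0\le t\le1$. Theorem~\ref{thm:stab}, Lemma~\ref{lem:comm}, \eqref{eq:B} and \eqref{eq:D} then yield
\begin{equation}\label{eq:orders}
\begin{gathered}
\|X_t(A)\psi_t\|+\|Y_t(A)\psi_t\|\le C\eps^2,\qquad|\la X_t(A)\ra_t|+|\la Y_t(A)\ra_t|\le C\eps^4,\\
|\fm_t(A)|+|\partial_t\fm_t(A)|\le C .
\end{gathered}
\end{equation}
To be precise, the integral over $w$ requires additional decay of $A$. We therefore impose $\|A\|_{4,13m;0}\le1$ in \eqref{eq:orders}, which makes $\|B_w\|_{2,12m;0}\le C\la w\ra^{-m}$ integrable.

Now $\eps^3f''(t)=\la Y_t(J)\ra_t$. The operators that occur in $Y_t(J)$ are $\frac i\eps[T,J]$, $B_w(J)$, $h_w$ and $D(J)$. All of them are self-adjoint. In the norm $\|\cdot\|_{4,13m;0}$, the first is $O(1)$, the second decays faster than any power of $|w|$, the third grows at most polynomially, and the last is $O(\eps^4)$. We differentiate $\la Y_t(J)\ra_t$ term by term and use \eqref{eq:orders}. The terms linear in $X_t$ and the term with $D(J)$ have derivatives of order $\eps^4$. The quadratic term has derivative
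\[
\la Y_t(B_w)\psi_t,X_t(h_w)\psi_t\ra+\la X_t(B_w)\psi_t,Y_t(h_w)\psi_t\ra,
\]
which is also $O(\eps^4)$. All these bounds are integrable in $w$. Thus $|f'''|\le C\eps$, which completes the proof. \qed

\appendix

\section{Pointwise bound on spectral windows}\label{app:weyl}

We prove \eqref{eq:weyl}. Write $U=\Vext$. Since $U\ge0$ has bounded second derivatives, Taylor's formula gives $|\nabla U|^2\le CU$. In particular, $\sqrt U$ is Lipschitz.

The operator $H\ge1$ is essentially self-adjoint on $C_c^\infty$. Indeed, suppose that $f\in L^2$ solves $Hf=0$ in the sense of distributions, and let $\chi_R$ be a smooth cutoff at scale $R$. Then $\chi_Rf\in H^1$, and $\|\chi_Rf\|\le\|[T,\chi_R]f\|\to0$ as $R\to\infty$. The spectrum of $H$ is discrete because $U\to\infty$.

By \eqref{eq:levy} and Schur's test, the double commutator in
\[
TU+UT=2\sqrt U\,T\sqrt U+[\sqrt U,[\sqrt U,T]]
\]
has norm at most $C\eps^2$. By \eqref{eq:Texp}, $\|[T,U]f\|\le\eps\|(\nabla U)f\|+C\eps^2\|f\|$. Therefore, on $C_c^\infty$ and by closure on $D(H)$,
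\begin{equation}\label{eq:graph}
\|Tf\|+\|Uf\|\le C\|Hf\|,\qquad\|[T,U]f\|\le C\eps\|Hf\| .
\end{equation}

We may assume $0\le E\le\mu$. Let $f$ be a unit vector in the range of $\mathbf 1(|H-E|\le\eps)$, and let $r=(H-E)f$. Then $\|Hf\|\le C$ and $\|Hr\|\le C\eps$. We apply $T$ to the equation $Tf=(E-U)f+r$, and use this equation once more. In the sense of distributions, this gives
\[
(-\eps^2\Delta+Q)f=(T+E-U)r-[T,U]f,\qquad Q=1-(E-U)^2 .
\]
By \eqref{eq:graph}, the right-hand side has $L^2$ norm at most $C\eps$. Also, $\|\nabla f\|\le C\eps^{-1}$.

Fix a point, which we take as the origin, and let $\phi=\chi f$, where $\chi$ is a fixed smooth cutoff with $\chi(0)=1$. Then $\phi\in H^2$ has compact support. Since $|\nabla Q|\le C(1+U)^2$, we have
\begin{equation}\label{eq:quasi}
\|(-\eps^2\Delta+Q)\phi\|\le C\eps,\qquad\|\nabla\phi\|\le C\eps^{-1},\qquad\int|\nabla Q||\phi|^2\le C .
\end{equation}
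Let $\Lambda\phi=\partial_r\phi+\phi/|x|$ be the Morawetz multiplier, where $\partial_r$ is the radial derivative. In three dimensions, $\|\Lambda\phi\|=\|\partial_r\phi\|$ and $\Delta^2|x|=-8\pi\delta_0$. For $\phi\in C_c^\infty$, integration by parts gives
\[
\operatorname{Re}\la\Lambda\phi,(-\eps^2\Delta+Q)\phi\ra=2\pi\eps^2|\phi(0)|^2+\eps^2\int\frac{|\nabla\phi|^2-|\partial_r\phi|^2}{|x|}-\frac12\int(\partial_rQ)|\phi|^2 .
\]
The middle term is non-negative. By density in $H^2$ and by \eqref{eq:quasi},
\[
2\pi\eps^2|f(0)|^2\le\|\nabla\phi\|\,\|(-\eps^2\Delta+Q)\phi\|+\frac12\int|\nabla Q||\phi|^2\le C .
\]
The supremum of $|f(0)|^2$ over all such $f$ is $\sum_{|E_i-E|\le\eps}|f_i(0)|^2$, and the constant does not depend on the chosen point. This proves \eqref{eq:weyl}. Summing over $O(\eps^{-1})$ windows gives $\omega(x;x)\le C\eps^{-3}$.

\section{Commutators with the Fermi projection}\label{app:comm}

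We prove \eqref{eq:comm}. Let $\|A\|_{1,6;w}\le1$, and write $\Theta=\Theta_w$ and $U=\Vext$. It suffices to bound $\|qA\omega\|_\HS^2=\sum_{E_i\le\mu}\|qAf_i\|^2$, since the same estimate applies to $A^*$.

Fix $i$ with $E_i\le\mu$. We have $H\Theta^2f_i=E_i\Theta^2f_i+[T,\Theta^2]f_i$. Lemma~\ref{lem:comm}(ii) and \eqref{eq:graph} therefore give
\begin{equation}\label{eq:Uf}
\|(1+U)\Theta^2f_i\|\le C\|\Theta^2f_i\| .
\end{equation}
For every $j$,
\[
(1-E_i/E_j)\la f_j,Af_i\ra=\la f_j,\eta_i\ra,\qquad
\eta_i=(TH^{-1})^*[A,T^{-1}]\,Tf_i+H^{-1}[U,A]f_i .
\]
The operator $TH^{-1}$ is bounded, by \eqref{eq:graph}. By Lemma~\ref{lem:comm}(i) and \eqref{eq:Uf}, the first term of $\eta_i$ has norm at most
\[
C\eps\|\Theta^6Tf_i\|=C\eps\|\Theta^6(E_i-U)f_i\|\le C\eps\|\Theta^2f_i\| .
\]
For the second term, Assumption~\ref{ass:trap} gives $\rho_U\le C(1+U)$ and $1+U(x)\le C(1+U(y))\la x-y\ra^2$. Hence
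\[
\rho_U\le CL^2(1+U(w))\,\Theta^{-2},\qquad1+U(w)\le CL^2(1+U)\,\Theta^{-2}.
\]
Lemma~\ref{lem:comm}(iii) and \eqref{eq:Uf} then yield
\[
\|[U,A]f_i\|\le CL^2\eps\,(1+U(w))\|\Theta^4f_i\|\le CL^4\eps\|\Theta^2f_i\| .
\]

If $E_j>\mu$, then $1-E_i/E_j\ge(\mu-E_i)/\mu$. Together with the trivial bound $\|Af_i\|\le\|\Theta^2f_i\|$, this shows that
\[
\|qAf_i\|\le CL^4\min\Big\{1,\frac\eps{\mu-E_i}\Big\}\|\Theta^2f_i\| .
\]
We group the eigenvalues according to $l\eps\le\mu-E_i<(l+1)\eps$, for $l=0,1,\dots$ By \eqref{eq:weyl}, the sum of $\|\Theta^2f_i\|^2$ over each group is at most $C\eps^{-2}\int\Theta^4\le CL^3\eps^{-2}$. Consequently,
\[
\|qA\omega\|_\HS^2\le CL^{11}\eps^{-2}\sum_{l\ge0}(1+l)^{-2}\le CL^{11}\eps^{-2}.
\]
This completes the proof of Proposition~\ref{prop:fermi}. \qed

\begin{thebibliography}{99}

\bibitem{BJPSS} N.~Benedikter, V.~Jak\v si\'c, M.~Porta, C.~Saffirio, B.~Schlein. Mean-field evolution of fermionic mixed states. \emph{Comm. Pure Appl. Math.} \textbf{69}, 2250--2303 (2016).

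\bibitem{BNPSS} N.~Benedikter, P.~T.~Nam, M.~Porta, B.~Schlein, R.~Seiringer. Bosonization of fermionic many-body dynamics. \emph{Ann. Henri Poincar\'e} \textbf{23}, 1725--1764 (2022).

\bibitem{BPS} N.~Benedikter, M.~Porta, B.~Schlein. Mean-field evolution of fermionic systems. \emph{Comm. Math. Phys.} \textbf{331}, 1087--1131 (2014).

\bibitem{BPS2} N.~Benedikter, M.~Porta, B.~Schlein. Mean-field dynamics of fermions with relativistic dispersion. \emph{J. Math. Phys.} \textbf{55}, 021901 (2014).

\bibitem{BH} W.~Braun, K.~Hepp. The Vlasov dynamics and its fluctuations in the $1/N$ limit of interacting classical particles. \emph{Comm. Math. Phys.} \textbf{56}, 101--113 (1977).

\bibitem{BDFGL} S.~Breteaux, C.~Dietze, J.~Faupin, V.~Grasselli, J.~Lee. Propagation estimates for the many-body boson star equation. arXiv:2610.36388.

\bibitem{CL} E.~C\'ardenas, L.~Lafleche. Commutator estimates and quantitative local Weyl's law for Schr\"odinger operators with non-smooth potentials. arXiv:2501.01381.

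\bibitem{CLLS} J.~J.~Chong, L.~Lafleche, J.~Lee, C.~Saffirio. Commutator estimates for low-temperature Fermi gases. arXiv:2604.02297.

\bibitem{CLS} J.~J.~Chong, L.~Lafleche, C.~Saffirio. From many-body quantum dynamics to the Hartree--Fock and Vlasov equations with singular potentials. \emph{J. Eur. Math. Soc.} \textbf{26}, 4923--5007 (2024).

\bibitem{DL} A.~Deleporte, G.~Lambert. Widom's conjecture: variance asymptotics and entropy bounds for counting statistics of free fermions. arXiv:2405.07796.

\bibitem{Do} R.~L.~Dobrushin. Vlasov equations. \emph{Funct. Anal. Appl.} \textbf{13}, 115--123 (1979).

\bibitem{EESY} A.~Elgart, L.~Erd\H os, B.~Schlein, H.-T.~Yau. Nonlinear Hartree equation as the mean field limit of weakly coupled fermions. \emph{J. Math. Pures Appl.} \textbf{83}, 1241--1273 (2004).

\bibitem{FM} S.~Fournais, S.~Mikkelsen. An optimal semiclassical bound on certain commutators. arXiv:1912.08467.

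\bibitem{FPS1} L.~Fresta, M.~Porta, B.~Schlein. Effective dynamics of extended Fermi gases in the high-density regime. \emph{Comm. Math. Phys.} (2023). arXiv:2204.07222.

\bibitem{FPS2} L.~Fresta, M.~Porta, B.~Schlein. Effective dynamics of local observables for extended Fermi gases in the high-density regime. arXiv:2409.14841.

\bibitem{GP} F.~Golse, T.~Paul. Empirical measures and quantum mechanics: application to the mean-field limit. arXiv:1711.08350.

\bibitem{KTZ} H.~Koch, D.~Tataru, M.~Zworski. Semiclassical $L^p$ estimates. arXiv:math-ph/0603080.

\bibitem{LL} E.~H.~Lieb, M.~Loss. \emph{Analysis}, second edition. American Mathematical Society (2001).

\bibitem{Mo} C.~S.~Morawetz. Time decay for the nonlinear Klein--Gordon equation. \emph{Proc. Roy. Soc. A} \textbf{306}, 291--296 (1968).

\bibitem{NS} H.~Narnhofer, G.~L.~Sewell. Vlasov hydrodynamics of a quantum mechanical model. \emph{Comm. Math. Phys.} \textbf{79}, 9--24 (1981).

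\bibitem{PPS} T.~Paul, M.~Pulvirenti, S.~Simonella. On the size of chaos in the mean field dynamics. \emph{Arch. Ration. Mech. Anal.} \textbf{231}, 285--317 (2019).

\bibitem{PP} S.~Petrat, P.~Pickl. A new method and a new scaling for deriving fermionic mean-field dynamics. \emph{Math. Phys. Anal. Geom.} \textbf{19}, 3 (2016).

\bibitem{Sp} H.~Spohn. On the Vlasov hierarchy. \emph{Math. Methods Appl. Sci.} \textbf{3}, 445--455 (1981).

\end{thebibliography}
\end{document}
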